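# Optimal Perturbation Rates and Group Size Thresholds for Spectral Subsampling MCMC

Claude

*Autonomous unpublished manuscript*

## Abstract

Spectral subsampling MCMC estimates a Whittle likelihood with $n$ terms from $m$ random groups of $g$ frequencies. The published bound on the resulting posterior error is $O(n^{-1}m^{-2})$. Under the same assumptions, we lower the error to $(Cm/n)^{(m+1)/2}$ plus an exponentially small term, using a positive estimator that needs no known bounds. We prove that this rate is optimal. We also determine the error of the original sampler for linear processes. It has order $1/(ngm^2)$ when $g$ exceeds an explicit threshold, which is of order $\log n$ for short memory models and $\log^3 n$ for long memory models. Below the threshold the target is asymptotically singular to the posterior, so the published bound is not valid without a further condition.

## 1. Introduction

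The Whittle log-likelihood of a stationary time series is a sum over frequencies. Salomone et al. (2020) use this fact to apply the Subsampling MCMC method of Quiroz et al. (2019) to dependent data. Their sampler draws $m$ groups of frequencies at each iteration and runs a pseudo-marginal chain on an approximately unbiased likelihood estimate. Their Lemma 1, deduced from Theorem 1 of Quiroz et al. (2019), bounds the total variation error of the target by $O(n^{-1}m^{-2})$. This remains the guarantee quoted for the method (Quiroz et al., 2026).

Other approaches reduce the bias at a price. The exact samplers of Cornish et al. (2019), Zhang et al. (2020) and Prado et al. (2024) require known bounds on the log-likelihood terms and have random cost. Without such bounds, a nonnegative unbiased estimator cannot in general be built from unbiased log-likelihood estimates (Jacob & Thiery, 2015). The block-Poisson estimator (Quiroz et al., 2021) is unbiased but can be negative. Closest to our work, Lu et al. (2026) obtain an error of order the $3/2$ power of the log-likelihood variance from a fixed number of blocks, again with signed weights.

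Our first contribution is a positive correction whose error is of order the $(m+1)/2$ power of that variance. It uses the same $m$ groups as the original sampler. Once it is confined to a neighbourhood of the mode, it attains the optimal rate in both $n$ and $m$ under the assumptions of Salomone et al. (2020).

Our second contribution is an analysis of the original sampler from conditions on the time series itself, including long memory and non-Gaussian innovations. We find the asymptotic error and its constant, and a sharp threshold for the group size. Below the threshold, rare subsamples move almost all of the target mass away from the posterior. General limitations of approximate subsampling are known (Johndrow et al., 2020; Zhang et al., 2020). The failure found here occurs for typical data, and also in an example that meets the hypotheses of the published bound.

Section 2 describes the sampler and Section 3 introduces the correction. Section 4 states the results, and Section 5 illustrates them. The regularity conditions and all proofs are in the supplement.

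## 2. Subsampling the Whittle Likelihood

### 2.1 The Whittle Posterior

We observe $X_1,\dots,X_T$ with $T=2n+1$. For $j=1,\dots,n$, put
$$\omega_j=\frac{2\pi j}{T},\qquad I_j=\frac1{2\pi T}\Big|\sum_{t=1}^TX_te^{-i\omega_jt}\Big|^2,\qquad \ell_j(\theta)=-\log f_\theta(\omega_j)-\frac{I_j}{f_\theta(\omega_j)},$$
where $f_\theta$, $\theta\in\Theta\subset\mathbb R^p$, is the model spectral density. With $\ell=\sum_j\ell_j$ and prior density $p_0$, the Whittle posterior is $\pi_n\propto p_0e^{\ell}$. Let $\theta^\star$ be its mode, and write
$$h=\theta-\theta^\star,\qquad U(\theta)=\log\{\pi_n(\theta)/\pi_n(\theta^\star)\}.$$

### 2.2 Grouped Control Variates

Let $n=Kg$. As in Salomone et al. (2020), the groups are $G_k=\{k,k+K,\dots,k+(g-1)K\}$ for $k=1,\dots,K$. Let $q_j$ be the second-order Taylor polynomial of $\ell_j$ at $\theta^\star$, and put $d_j=\ell_j-q_j$ and $q=\sum_jq_j$. A subscript $G_k$ denotes a sum over that group. The numbers $x_k=Kd_{G_k}$ have average $\ell-q$, so the residuals
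$$Y_k(\theta)=x_k(\theta)-\{\ell(\theta)-q(\theta)\}$$
have average zero.

The sampler draws $u_1,\dots,u_m$ independently and uniformly from $\{1,\dots,K\}$ and estimates the likelihood by
$$\widehat L=e^{q}\,\Phi(x_{u_1},\dots,x_{u_m}).$$
The existing choice of $\Phi$ is the normal correction (Ceperley & Dewing, 1999; Quiroz et al., 2019),
$$\Phi_{\rm N}(x_1,\dots,x_m)=\exp\Big\{\bar x-\frac1{2m^2}\sum_{i=1}^m(x_i-\bar x)^2\Big\}.$$

### 2.3 The Perturbed Target

Both corrections studied here satisfy, for every scalar shift $c$,
$$\Phi(x+c)=e^c\Phi(x),\qquad \Phi(0)=1,\qquad 0<\Phi(x)\le e^{\bar x}.\tag{1}$$
The marginal target of the pseudo-marginal chain (Andrieu & Roberts, 2009) is therefore
$$\bar\pi=\frac{\pi_nR}{\int\pi_nR},\qquad R(\theta)=\mathbb E_u\Phi(Y_{u_1},\dots,Y_{u_m}).$$
We measure the error by $\Delta=\int|\bar\pi-\pi_n|\in[0,2]$, with a subscript for the correction. Considering the event that all draws coincide gives
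$$K^{-m}e^{\max_kY_k}\le R\le e^{\max_kY_k}.\tag{2}$$

## 3. A Positive Correction of Higher Order

We propose
$$\Phi_{\rm P}(x_1,\dots,x_m)=\frac1{m!}\int_{-\infty}^\infty\prod_{i=1}^m(t+x_i)_+\,e^{-t}\,dt.$$
It satisfies (1), the upper bound following from the arithmetic–geometric mean inequality. If $a=\min_ix_i$ and $e_j$ is the $j$th elementary symmetric polynomial, then
$$\Phi_{\rm P}=e^a\sum_{j=0}^m\frac{(m-j)!}{m!}\,e_j(x_1-a,\dots,x_m-a).$$
This sum of nonnegative terms takes $O(m^2)$ arithmetic operations and no further density evaluations.

For a fixed $a$, the last expression is a truncated U-statistic form of the Poisson estimator (Wagner, 1988; see also Chopin et al., 2024). Using the sample minimum for $a$ removes the need for a lower bound. It also makes the bias depend only on the spread of the $x_k$, which is the quantity that grouping reduces.

**Lemma 1.** *Let $\Phi$ be evaluated at $m$ independent copies of a centred variable $Y$ with $|Y|\le M$.*

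*(a) If $M\le1$, then $\mathbb E\Phi_{\rm N}-1=\{1+O(M)\}\,\mathbb EY^2/(2m^2)$, with an absolute implied constant.*

*(b) For every $M$,*
$$0\le\mathbb E\Phi_{\rm P}-1\le\Big(\frac{4e}{m+1}\Big)^{m+1}e^M\,\mathbb E|Y|^{m+1}.$$

The *localized estimator* uses $\Phi_{\rm P}$ on $B=\{\theta\in\Theta:|h|\le\delta\}$ and equals zero elsewhere. It amounts to rejecting proposals outside $B$. We denote its target by $\bar\pi^B$.

## 4. Perturbation of the Target

### 4.1 The Rate for Arbitrary Data

Put $\chi=\|\bar\pi^B/\pi_n-1\|_{L^2(\pi_n)}$. By the Cauchy–Schwarz inequality,
$$\int|\bar\pi^B-\pi_n|\le\chi,\qquad |\mathbb E_{\bar\pi^B}\varphi-\mathbb E_{\pi_n}\varphi|\le\chi\,\mathrm{sd}_{\pi_n}(\varphi).$$
A bound on $\chi$ thus covers both assertions of Lemma 1 of Salomone et al. (2020).

**Theorem 1.** *Suppose that $\pi_n(B)\ge1/2$ and $\int_Be^{c_0n|h|^2}\pi_n\le C_0$ for some $c_0>0$. Suppose also that $|Y_k|\le n\beta_k|h|^3$ on $B$, where $\delta\max_k\beta_k\le c_0/4$. Write $\rho_r=(K^{-1}\sum_k\beta_k^r)^{1/r}$. Then, for every $m\ge1$,*
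$$\chi\le\Big(\frac{A\rho_{m+1}^2m}{n}\Big)^{(m+1)/2}+2\,\pi_n(B^c)^{1/2},$$
*where $A$ depends only on $c_0$ and $C_0$.*

**Corollary 1.** *Under the conditions of Salomone et al. (2020), restated as Assumption 1 in the supplement, take $\delta=(\log n)^{-5}$. There are $A,c>0$ such that, for large $n$ and all $g$ and $m$,*
$$\chi\le(Am/n)^{(m+1)/2}+e^{-n^c}.$$

This bound is $o(n^{-1}m^{-2})$ uniformly over $2\le m\le n/(2A)$. It is smaller than every power of $n$ when $m\to\infty$ in that range.

### 4.2 Optimality

An *$m$-group estimator* is any randomized rule that, given $\theta$, reads the data in at most $m$ groups and returns $\widehat L(\theta)\ge0$, with $0<\int p_0\,\mathbb E\widehat L<\infty$. It may choose the groups adaptively, and it may know the model and every $q_{G_k}$. Its target is proportional to $p_0\,\mathbb E\widehat L$.

**Theorem 2.** *There are absolute constants $c,c_0,C_0>0$ with the following property. Let $g$ be a multiple of four, $1\le m<K$, and $0<\rho\le\min(1,c_0/4)$. There are a one-parameter Whittle model and a finite family of data sets, each satisfying the conditions of Theorem 1 with $B=\Theta$ and $\beta_k=\rho$, such that every $m$-group estimator has*
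$$\Delta\ge(c\rho^2m/n)^{(m+1)/2}$$
*for at least one data set in the family.*

Theorem 1 is therefore optimal in $n$, $m$ and $\rho$, up to the constant inside the power.

### 4.3 Group Size Thresholds and the Exact Error

Now let the data be a linear process with spectral density $f_0=f_{\theta_0}$, and let
$$\log f_\theta(\omega)=\iota\,\theta_1\tau(\omega)+s(\theta,\omega),\qquad\tau(\omega)=-2\log\{2\sin(\omega/2)\},\tag{3}$$
with $s$ smooth. The case $\iota=0$ covers short memory models such as ARMA and ARTFIMA. The case $\iota=1$ covers long memory models such as ARFIMA, with memory parameter $\theta_1$ and true value $\theta_{01}$.

Write $\langle\phi\rangle=\pi^{-1}\int_0^\pi\phi(\omega)\,d\omega$. With derivatives taken in $\theta$ at $\theta_0$, define
$$D(\theta)=\Big\langle\frac{f_0}{f_\theta}-1-\log\frac{f_0}{f_\theta}\Big\rangle,\qquad H=\langle\nabla\log f\,\nabla\log f^\top\rangle,\qquad V(z)=\frac1{36}\Big\langle\big(f_0\nabla^3(1/f)[z,z,z]\big)^2\Big\rangle.$$

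For $\iota=0$, let $-b_\theta/f_0$ be $1/f_\theta$ minus its second-order Taylor polynomial at $\theta_0$. Put
$$\Lambda_\theta(t)=\langle-\log(1-tb_\theta)-tb_\theta\rangle,\qquad\Lambda_\theta^*=\sup\{tD(\theta)-\Lambda_\theta(t):t\ge0,\ t\max_\omega b_\theta<1\}.$$
The threshold is
$$g^\star=\begin{cases}c^\star\log n,\quad c^\star=\sup_{\theta\ne\theta_0}1/\Lambda^*_\theta,&\iota=0,\\[4pt] \dfrac8{27}\,\kappa\log^3n,\quad\kappa=\sup_{\theta_1>\theta_{01}}\dfrac{(\theta_1-\theta_{01})^2}{D(\theta)},&\iota=1.\end{cases}$$

Finally, for $\zeta\sim\mathcal N(0,H^{-1})$ and $N\sim\mathcal N(0,1)$, put
$$\mathcal C_a=\mathbb E\big|V(\zeta)^a-\mathbb EV(\zeta)^a\big|,\qquad\alpha_m=\frac1{m!}\int_{-\infty}^\infty\big[\{\mathbb E(t+N)_+\}^m-t_+^m\big]dt.$$

**Theorem 3.** *Suppose that Assumption 2 in the supplement holds. Then $c^\star$ or $\kappa$, as applicable, and $\mathcal C_a$ (for $a>0$) and $\alpha_m$ are positive and finite. Fix $\epsilon>0$, and let $n=Kg\to\infty$ with $1\le m\le K$. All limits below are in probability.*

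*(a) If $g\le(1-\epsilon)g^\star$ and $m=o(K)$, then $\Delta_{\rm N}\to2$ and $\Delta_{\rm P}\to2$.*

*(b) If $g\ge(1+\epsilon)g^\star$, then $\Delta_{\rm N}=O_P\{1/(ngm^2)\}$. If also $K\to\infty$, then*
$$ngm^2\,\Delta_{\rm N}\to\mathcal C_1/2.$$

*(c) If $g\ge(1+\epsilon)g^\star$, then*
$$\Delta_{\rm P}\le\Big(\frac{A_n\,m\,r_n^{1+4\iota}}{ng}\Big)^{(m+1)/2},\qquad r_n=\min\{m+1,\log(eK)\},\quad A_n=O_P(1).$$
*If also $m$ is fixed and $K\to\infty$, then $(ng)^{(m+1)/2}\Delta_{\rm P}\to\alpha_m\,\mathcal C_{(m+1)/2}$.*

*(d) For fixed $m$ and any $g\ge1$, the localized estimator with $\delta=(\log n)^{-5}$ has $\chi=O_P\{(ng)^{-(m+1)/2}\}$.*

Parts (a) to (c) involve no localization, and the constants do not depend on the innovation distribution. The condition $m=o(K)$ says only that a vanishing fraction of the data is read. At a fixed cost $mg$, part (b) favours the smallest groups that clear the threshold.

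## 5. Examples

**Example 1: Failure under the Published Conditions**

Take $f_\theta=e^\theta$ with a uniform prior on $[-6,6]$, let $K$ be even, and let $I_j=1+(-1)^j/2$. Then $\theta^\star=0$ and $U=-nD$, where $D(\theta)=e^{-\theta}-1+\theta$. Assumption 1 holds.

Here $d_j=I_jb$ with $b(\theta)=\theta^2/2-D(\theta)$, so $Y_k=(-1)^knb/2$. For even $k$ and $\theta\in[5.9,6]$,
$$U+Y_k=n(\theta^2/4-3D/2)\ge n.$$
All sampled groups are even with probability $2^{-m}$. Hence $\pi_nR\ge\pi_n(0)\,2^{-m}e^n$ on this interval. On $|\theta|\le n^{-2/5}$, where $\pi_n$ concentrates, (2) gives $R\le2$ for large $n$.

It follows that $\Delta_{\rm N}\to2$ for every $g$ and every $m\le n$. Thus Lemma 1 of Salomone et al. (2020), and with $g=1$ Theorem 1 of Quiroz et al. (2019), need an additional hypothesis.

**Example 2: White Noise**

Keep $f_\theta=e^\theta$, with Gaussian white noise data, $\theta_0=0$ and $\Theta=[-a,a]$. Then $c^\star=1/(y-1-\log y)$, where $y=a^2/\{2b(a)\}$. For $a=3$ the threshold is about $4.37\log n$. Above it, with $K\to\infty$,
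$$ngm^2\Delta_{\rm N}\to\mathbb E|N^6-15|/72\approx0.34.$$

The constant $c^\star$ grows like $a^2/2$, and compactness cannot simply be dropped. Take a standard normal prior on $\Theta=\mathbb R$. Then $Y_k=a_kb(h)$ with $a_k=e^{-\theta^\star}(KI_{G_k}-\sum_jI_j)$. As $h\to\infty$ we have $U+Y_k\sim(a_k-1)h^2/2$. By (2), the target is improper once some $a_k$ exceeds one.

**Example 3: A Fixed Number of Groups**

Salomone et al. (2020) use $K=1000$ and, in three of their experiments, $m=10$. With these values held fixed and under Assumption 2, the published rate is $n^{-1}$. Theorem 3 gives $O_P(n^{-2})$ for their correction and $O_P(n^{-11})$ for $\Phi_{\rm P}$, with the same number of density evaluations.

## 6. Discussion

The perturbation error has two sources. Near the mode it is set by the bias correction, and $\Phi_{\rm P}$ has the best possible order. Far from the mode it is set by the most extreme group, which must be controlled by localization or by groups larger than $g^\star$.

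Our results concern the stationary distribution and its distance from the Whittle posterior, and say nothing about mixing. Theorem 2 does not restrict methods that precompute richer summaries, such as higher derivatives. Theorem 3 assumes a correct spectral model and sub-Gaussian innovations. We have not resolved the window $g\sim g^\star$, or whether the factor $r_n^{1+4\iota}$ is needed when $m$ grows.

## A. Supplementary Material

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, $g$ or $m$. "With high probability" means with probability tending to one.

### A.1 Regularity Conditions

**Assumption 1.** The third derivatives of the $\ell_j$ are bounded uniformly in $j$, $n$ and $\theta$. The matrix $\Sigma=\{-\nabla^2U(\theta^\star)\}^{-1}$ is positive definite with norm $O(1/n)$. For each $\epsilon>0$ there is a ball in $\Theta$, centred at $\theta^\star$ and of fixed radius, on which
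$$(1-\epsilon)\Sigma^{-1}\preceq-\nabla^2U\preceq(1+\epsilon)\Sigma^{-1}$$
for large $n$. Outside any ball of fixed radius about $\theta^\star$, $U\le-c(h^\top\Sigma^{-1}h)^\gamma$ for some $c,\gamma>0$ and large $n$.

**Assumption 2.**

- **(B1)** $\Theta$ is compact and convex, $\theta_0$ is an interior point, and $p_0$ is positive and $C^2$ on $\Theta$.
- **(B2)** The model has the form (3), with $s$ of class $C^6$ near $\Theta\times[0,\pi]$. If $\iota=1$, then $|\theta_1|<1/2$ on $\Theta$.
- **(B3)** $f_\theta\ne f_0$ for $\theta\ne\theta_0$, $H$ is positive definite, and $V\not\equiv0$.
- **(B4)** $X_t=\sum_{l\in\mathbb Z}\psi_l\varepsilon_{t-l}$, where the $\varepsilon_t$ are i.i.d. and sub-Gaussian with mean zero and variance one. The function $\psi(\omega)=\sum_l\psi_le^{-il\omega}$ is locally Lipschitz on $(0,2\pi)$, with $|\psi|^2=2\pi f_0$ and $|\psi'(\omega)|\le C|\psi(\omega)|/\omega$ almost everywhere on $(0,\pi)$.

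Under (B2), every Gaussian series with spectral density $f_0$ satisfies (B4), with $\psi=\sqrt{2\pi f_0}$.

### A.2 Upper Bounds

**Proof of Lemma 1.** Let $y_1,\dots,y_m$ be the copies of $Y$, and put $v=\mathbb EY^2$.

(a) We have $\log\Phi_{\rm N}=S+\bar y^2/(2m)$, where $S=\sum_i\{y_i/m-y_i^2/(2m^2)\}$. Since $e^{x-x^2/2}=1+x+O(|x|^3)$ on $[-1,1]$, independence gives $\mathbb Ee^S=1+O(Mv/m^2)$. Also $|S|\le2M$, so
$$\mathbb E\big[e^S(e^{\bar y^2/(2m)}-1)\big]=\{1+O(M)\}\,\mathbb E\bar y^2/(2m)=\{1+O(M)\}\,v/(2m^2).$$
Adding the two expectations proves the claim.

(b) By independence, $\mathbb E\Phi_{\rm P}=\frac1{m!}\int\{\mathbb E(t+Y)_+\}^me^{-t}dt$. This is at least one by Jensen's inequality. Next, $\frac1{m!}\int_0^\infty\prod_i(t+y_i)e^{-t}dt$ has expectation exactly one. Subtracting it gives, with an oriented integral,
$$\mathbb E\Phi_{\rm P}-1=\frac1{m!}\,\mathbb E\int_{-\min_iy_i}^0\prod_i(t+y_i)\,e^{-t}dt.\tag{4}$$
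With $y^*=\max_i|y_i|$, the integral is at most $e^M(2y^*)^{m+1}/(m+1)$ in absolute value. Now use $\mathbb E(y^*)^{m+1}\le m\,\mathbb E|Y|^{m+1}$, $m\le2^{m+1}$ and $(m+1)!\ge\{(m+1)/e\}^{m+1}$. ∎

**Proof of Theorem 1.** Put $l=m+1$ and $y=n|h|^2$. On $B$ we have $\max_k|Y_k|\le c_0y/4$, so Lemma 1(b) gives
$$(R-1)^2\le(4e/l)^{2l}\rho_l^{2l}\,n^{-l}y^{3l}e^{c_0y/2}.$$
Since $y^{3l}\le\{6l/(ec_0)\}^{3l}e^{c_0y/2}$, integration yields
$$\|(R-1)1_B\|_{L^2(\pi_n)}\le(A'\rho_l^2m/n)^{l/2},\tag{5}$$
where $A'$ depends only on $c_0$ and $C_0$. Moreover $\int_B\pi_nR\ge1/2$, because $R\ge1$. Hence
$$\chi\le2\,\mathrm{sd}_{\pi_n}(R1_B)\le2\|R1_B-1\|_{L^2(\pi_n)},$$
and the result follows from (5). ∎

**Proof of Corollary 1.** Put $Q=h^\top\Sigma^{-1}h$, so that $Q\ge cn|h|^2$. On a fixed ball $B'$ we have $-3Q/4\le U\le-Q/4$. The lower bound gives $\pi_n(\theta^\star)\le C(\det\Sigma)^{-1/2}$. The upper bound then gives $\int_{B'}e^{c_0n|h|^2}\pi_n\le C_0$ with $c_0=c/8$. In particular, $\pi_n(B'\setminus B)\le C_0e^{-c_0n\delta^2}$.

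Substituting $y=\Sigma^{-1/2}h$ in the tail condition gives
$$\pi_n(\Theta\setminus B')\le C\int_{|y|^2\ge cn}e^{-c|y|^{2\gamma}}dy.$$
Finally, the bound on third derivatives allows $\beta_k=C$. Theorem 1 now applies for large $n$. ∎

### A.3 The Lower Bound

**Proof of Theorem 2.** Take a uniform prior on $\Theta=[-1,1]$. Split the frequencies into four consecutive bands of size $n/4$, labelled $a=0,1,2,3$, and let $f_\theta=e^{a\theta}$ on band $a$. Each group has $g/4$ frequencies in each band.

For $y\in\{0,1\}^K$ and $j\in G_k$ in band $a$, set
$$I_j=1+\frac{\rho y_k}{3}(-1)^a\binom3a\ge0.$$
Every nonnegative array is the periodogram of a real series, by the inverse Fourier transform. With $D(\theta)=\frac14\sum_a(e^{-a\theta}-1+a\theta)$, we obtain
$$\ell_{G_k}(\theta)=-g-gD(\theta)-\frac{g\rho y_k}{12}(1-e^{-\theta})^3.$$
Direct differentiation shows that $-\ell''/n$ lies between two positive absolute constants. Thus $\theta^\star=0$ and the exponential moment condition holds. Also $|Y_k|\le n\rho|\theta|^3$, and the control variates $q_{G_k}$ do not depend on $y$.

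Suppose that an $m$-group estimator has $\Delta\le\epsilon$ for every $y$. Given its random seed, it is a decision tree of depth at most $m$. Hence, for almost every $\theta$, $\mathbb E\widehat L(\theta)$ is a polynomial in $y$ of degree at most $m$. Following Minsky & Papert (1969), average it over the vectors with $\sum_ky_k=s$. A product of $i$ distinct coordinates averages to $\binom si/\binom Ki$, so the result $N_s(\theta)$ is a polynomial in $s$ of degree at most $m$.

The posterior depends on $y$ only through $s$; call it $\pi_{(s)}$. With $Z_s=\int N_s>0$, the triangle inequality gives
$$\int|N_s-Z_s\pi_{(s)}|\le\epsilon Z_s.$$
Put $l=m+1$ and $t=\lfloor K/l\rfloor$. The $l$th difference of $N_s$ with step $t$ vanishes. Therefore
$$\int\Big|\sum_{i=0}^lc_i\pi_{(it)}\Big|\le\epsilon\sum_i|c_i|,\qquad c_i=(-1)^i\binom liZ_{it}.$$
Now $\pi_{(it)}=e^{-nD}w^i/C_i$, where
$$w(\theta)=\exp\Big\{-\frac{n\rho t}{12K}(1-e^{-\theta})^3\Big\},$$
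and $C_i\le Cn^{-1/2}$ by strong concavity. Let $Q(w)=\sum_i(c_i/C_i)w^i$, and let $\|Q\|>0$ be the sum of the absolute values of its coefficients. We have shown that
$$\int e^{-nD}|Q(w(\theta))|\,d\theta\le C\epsilon n^{-1/2}\|Q\|.\tag{6}$$

Put $\sigma=\sqrt{l/n}\le1/2$ and restrict to $\theta\in[\sigma/2,\sigma]$. There $e^{-nD}\ge e^{-Cl}$. Since $t/K\asymp1/l$, we also have $-w'\asymp\rho$. So $w$ maps this range onto an interval $J\subset(0,1]$ with $|J|\asymp\rho\sigma$.

Interpolate $Q$ at $l+1$ points of $J$ with spacing $\eta=|J|/(l+1)$. The $i$th Lagrange polynomial has norm at most $2^l/\{\eta^l\,i!\,(l-i)!\}\le4^l/(\eta^l\,l!)$. Averaging over the position of the first point gives
$$\|Q\|\le(C/|J|)^l\,|J|^{-1}\int_J|Q|.$$
The left side of (6) is therefore at least $c\sigma e^{-Cl}(c\rho\sigma)^l\|Q\|$. Since $\sigma\sqrt n\ge1$, we conclude that $\epsilon\ge(c\rho^2m/n)^{l/2}$. ∎

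### A.4 The Periodogram and the Posterior

Assumption 2 holds from now on, and $\|\cdot\|_r$ is the $L^r$ norm under the law of the series. Put
$$E_j=\frac{I_j}{f_0(\omega_j)},\qquad W_j=T^{-1/2}\sum_{t=1}^T\varepsilon_te^{-i\omega_jt},\qquad\xi_j=|W_j|^2,\qquad\lambda_j=1+\iota\log(n/j).$$
We have $\xi_j=\varepsilon^\top P_j\varepsilon/2$, where the $P_j$ are mutually orthogonal projections of rank two with constant diagonal $2/T$. For Gaussian innovations, the $\xi_j$ are independent standard exponentials.

We repeatedly use the fact that, for nonnegative nonincreasing $w_j$,
$$\sum_{j\in G_k}w_j\le w_k+K^{-1}\sum_{j=1}^nw_j.\tag{7}$$

**Lemma 2.** *Let $r\ge1$.*

*(a) $\|E_j-\xi_j\|_r\le Crj^{-1/2}$, and $\max_jj^{1/4}|E_j-\xi_j|=O_P(1)$.*

*(b) For nonrandom $b_j$,*
$$\Big\|\sum_jb_j(\xi_j-1)\Big\|_r\le C\Big\{\Big(r\sum_jb_j^2\Big)^{1/2}+r\max_j|b_j|\Big\}.$$

*(c) Let $M=\max_k(a_k+\sum_jc_{kj}\xi_j)$ be a maximum of at most $n$ terms, with nonrandom coefficients and $\sum_j|c_{kj}|\le C$. If $M\le a+o_P(1)$ for a constant $a$ when the innovations are Gaussian, then the same holds under (B4). The corresponding statement holds for lower bounds.*

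Part (a) is a version of the approximation used by Robinson (1995). Part (c) uses the smooth maximum method of Chatterjee (2005), and is in the spirit of Davis & Mikosch (1999).

**Proof.** (a) Write $\omega=\omega_j$ and $Z_j=T^{-1/2}\psi(\omega)^{-1}\sum_tX_te^{-i\omega t}$, so that $E_j=|Z_j|^2$. By Parseval's identity,
$$\mathbb E|Z_j-W_j|^2=\int_{-\pi}^\pi|\psi(x)/\psi(\omega)-1|^2F_T(x-\omega)\,dx.$$
Here the Fejér kernel satisfies $F_T(x-\omega)\le C/(T\varrho^2)$, where $\varrho$ is the distance from $x$ to $\omega$ on the circle.

If $\varrho\le\omega/2$, then $|\psi(x)/\psi(\omega)-1|\le C\varrho/\omega$, and this region contributes at most $C/(T\omega)$. Otherwise $\varrho\ge c(|x|+\omega)$, and the contribution is at most
$$\frac CT\int_0^\infty\frac{1+(x/\omega)^{-2\iota\theta_{01}}}{(x+\omega)^2}\,dx\le\frac C{T\omega}.$$
Both $Z_j-W_j$ and $W_j$ are linear in sub-Gaussian variables. Hence $\|Z_j-W_j\|_r\le C\sqrt{r/j}$ and $\|W_j\|_r\le C\sqrt r$, which gives the first claim. The second follows from $\sum_jj^2\,\mathbb E|E_j-\xi_j|^8\le C$.

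(b) The Hanson–Wright inequality (Rudelson & Vershynin, 2013), in moment form, states that
$$\|\varepsilon^\top A\varepsilon-\operatorname{tr}A\|_r\le C(\sqrt r\,\|A\|_F+r\|A\|_{\rm op}).$$
Apply it to $A=\sum_jb_jP_j/2$.

(c) Let $M_k$ be the terms of the maximum, and put $F=\beta^{-1}\log\sum_ke^{\beta M_k}$ with $\beta=\log^2n$. Then $|F-M|\le1/\log n$. As a function of $\varepsilon_t$, each $\xi_j$ is quadratic, with first derivative at most $2T^{-1/2}|W_j|$ in absolute value and second derivative $2/T$. So, for $\varphi$ with three bounded derivatives,
$$|\partial_t^3\varphi(F)|\le C\beta^2T^{-3/2}(1+\max_j|W_j|)^3.$$
Replace the $\varepsilon_t$ by standard normals one at a time, expanding about $\varepsilon_t=0$. The terms of order at most two cancel. When the $t$th variable is set to zero, $\mathbb E\max_j|W_j|^3\le C\log^{3/2}n$ at every stage. The total change in $\mathbb E\varphi(F)$ is thus $O(T^{-1/2}\log^{11/2}n)$. Taking for $\varphi$ a smoothed indicator of a half-line proves the claim. ∎

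Using (b) with $r=\log n$, Markov's inequality, (a) and (7), we get, with high probability,
$$\max_jE_j\le C\log n,\qquad\max_k\sum_{j\in G_k}(E_j+\xi_j)\le C(g+\log n).\tag{8}$$

**Lemma 3.** *Suppose that $g\ge c\log^2n$. Let $\phi(\theta,\omega)$ be continuous on $\Theta'\times(0,\pi]$, where $\Theta'$ is compact, with $|\phi|\le C\omega^{-1/5}$. Then, uniformly in $k$ and $\theta$,*
$$\frac1g\sum_{j\in G_k,\ j>K}\phi(\theta,\omega_j)E_j=\langle\phi(\theta,\cdot)\rangle+o_P(1).$$
*The same holds with $E_j$ replaced by one.*

**Proof.** First take a single continuous $\phi$ with $|\phi|\le C\omega^{-1/4}$. For $j>K$ we have $\omega_j\ge c/g$, and the Riemann sums converge uniformly in $k$. By Lemma 2(b) with $r=\log n$, replacing $\xi_j$ by one costs $O_P(\sqrt{\log n/g}+g^{-3/4}\log n)=o_P(1)$. By Lemma 2(a), replacing $E_j$ by $\xi_j$ costs $O_P(n^{-1/4})$.

The map $\theta\mapsto\omega^{1/4}\phi(\theta,\omega)$ is continuous into $C[0,\pi]$. A finite net, together with the case $\phi=\omega^{-1/4}$, therefore gives uniformity in $\theta$. ∎

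Taking $K=1$ covers averages over all frequencies, since the omitted term $j=1$ contributes $O_P(n^{-4/5})$. Define
$$D_A(\theta)=\langle\min(f_0/f_\theta,A)-1-\log(f_0/f_\theta)\rangle.$$
These functions are continuous and increase to $D$ as $A\to\infty$. Lemma 3 gives $\{\ell(\theta)-\ell(\theta_0)\}/n\le-D_A(\theta)+o_P(1)$ uniformly. By compactness, outside any neighbourhood of $\theta_0$ some $D_A$ is bounded below by a positive constant.

On a small fixed ball about $\theta_0$, the derivatives of $f_0/f_\theta$ and $\log f_\theta$ up to order three are $O(\omega^{-1/5})$. So $-\nabla^2\ell/n\to\nabla^2D$ uniformly there, and $\nabla^2D(\theta_0)=H$. Lemma 2 also gives
$$\nabla\ell(\theta_0)=\sum_j\nabla\log f_{\theta_0}(\omega_j)(E_j-1)=O_P(\sqrt n).$$

Consequently $D\ge c|\theta-\theta_0|^2$ and $\theta^\star-\theta_0=O_P(n^{-1/2})$. With high probability,
$$U\le-cn|h|^2\ \text{ on }\Theta,\qquad c\le n^{-p/2}\pi_n(\theta^\star)\le C.\tag{9}$$
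Moreover, the posterior density of $z=\sqrt n\,h$ converges locally uniformly, in probability, to that of $\zeta$.

### A.5 The Group Residuals

Let $B_0$ be the ball about $\theta_0$ of radius $\delta_0/\lambda_1$, for a small fixed $\delta_0$. For $a=3,4$, define
$$\beta_k^{(a)}=\sup_{B_0}\big\|g^{-1}\nabla^a\ell_{G_k}-n^{-1}\nabla^a\ell\big\|,$$
and let $\rho_r^{(a)}$ be the corresponding power means. We omit the superscript when $a=3$. Since $Y_k$ is the second-order Taylor remainder of $K\ell_{G_k}-\ell$, we have $|Y_k|\le n\beta_k|h|^3$ whenever $\theta,\theta^\star\in B_0$.

**Lemma 4.** *For fixed $r$, $\rho_r^{(a)}=O_P(g^{-1/2})$. Also $\max_k\beta_k=O_P(\log^4n)$. If $g\ge cg^\star$, then $\max_k\beta_k=O_P(\lambda_1)$ and $\rho_{m+1}^2=O_P(r_n^{1+4\iota}/g)$.*

**Proof.** Let $1\le r\le C\log(eK)$, a range that can be taken to include any fixed $r$. On $B_0$, the ratio $f_0/f_\theta$ is bounded over $[\omega_1,\pi]$.

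A partial derivative of $\ell_j$ of order $a\le5$ has the form $\phi(\omega_j)+b(\omega_j)(E_j-1)$. On $[\omega_j,\pi]$, both $\sup|b|$ and the total variation of $\phi$ are at most $C\lambda_j^a$. This follows from (3), because $\tau$ is monotone and $s$ is smooth. The sum over $G_k$ has three parts.

- The groups interlace, so for $k<k'$ the sums of $\phi$ over $G_k$ and $G_{k'}$ differ by at most $C\lambda_k^a$.
- By Lemma 2(b) and (7), $\|\sum_{G_k}b(\omega_j)(\xi_j-1)\|_r\le C(\sqrt{rg}+r\lambda_k^a)$.
- By Lemma 2(a) and (7), $\|\sum_{G_k}b(\omega_j)(E_j-\xi_j)\|_r\le Cr(\lambda_k^a+\sqrt{g/K})$.

Since $K^{-1}\sum_{k'\le K}\lambda_{k'}^a\le C\lambda_K^a\le C\lambda_k^a$, it follows that at each $\theta\in B_0$,
$$\big\|g^{-1}\partial^a\ell_{G_k}-n^{-1}\partial^a\ell\big\|_r\le C(\sqrt{r/g}+r\lambda_k^a/g).\tag{10}$$

Sobolev's inequality bounds the supremum of a function $F$ on $B_0$ by a constant times the normalized $L^{p+1}(B_0)$ norms of $F$ and $\lambda_1^{-1}\nabla F$. Apply Minkowski's inequality with $r$ replaced by $\max(r,p+1)$, and use $\lambda_k\le\lambda_1$. This shows that (10) also bounds $\|\beta_k^{(a)}\|_r$ for $a=3,4$.

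Now $\lambda_k=\lambda_K+\iota\log(K/k)$, and for uniform $k$ the variable $\log(K/k)$ is stochastically smaller than a standard exponential. Hence
$$\|\rho_r^{(a)}\|_r\le C\{\sqrt{r/g}+r(\lambda_K+\iota r)^a/g\}.$$
The claims follow from three further facts. First, $\lambda_K^a\le C\sqrt g$. Second, $\max_k\beta_k\le e\rho_{\log(eK)}$. Third, if $g\ge cg^\star$, then $r^{1+2\iota}\le Cg$. ∎

**Lemma 5.** *Let $g,K\to\infty$ and fix $z$. The empirical distribution of $\sqrt{ng}\,Y_k(\theta^\star+z/\sqrt n)$, $k\le K$, converges in probability to $\mathcal N(0,V(z))$, weakly and with all moments.*

**Proof.** Put $b=-\frac16f_0\nabla^3(1/f)[z,z,z]$, so that $\langle b^2\rangle=V(z)$, and let
$$S_k=g^{-1/2}\sum_{j\in G_k}b(\omega_j)(\xi_j-1).$$
In Taylor's formula for $\sqrt{ng}\,Y_k$, replacing the third derivative by its value at $\theta_0$ costs $O_P(n^{-1/2})\sqrt g\,\beta_k^{(4)}$. By the three bounds in the proof of Lemma 4, the remaining difference from $S_k$ has $L^2$ norm at most $C(\lambda_k^3g^{-1/2}+K^{-1/2})$. The average over $k$ of the squared differences therefore tends to zero in probability. The case $V(z)=0$ is now immediate, so suppose $V(z)>0$.

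We use the following theorem of de Jong (1987). For i.i.d. standardized variables with finite fourth moment and symmetric matrices $A$ with zero diagonal, $\varepsilon^\top A\varepsilon/(\sqrt2\|A\|_F)$ is asymptotically standard normal if $\|A\|_{\rm op}/\|A\|_F\to0$.

Fix $\eta>0$ and take any sequence of distinct indices $k,k'\ge\eta K$. The variable $aS_k+a'S_{k'}$ is a centred quadratic form whose matrix satisfies
$$\|A\|_{\rm op}=O(g^{-1/2}\log^3g),\qquad2\|A\|_F^2\to(a^2+a'^2)V(z),\qquad\sum_tA_{tt}^2=O(1/K).$$
Its diagonal is negligible, so $S_k$ and $S_{k'}$ are asymptotically independent $\mathcal N(0,V(z))$ variables. For bounded continuous $\varphi$, letting $\eta\to0$ shows that $K^{-1}\sum_k\varphi(S_k)$ has the required limiting mean and vanishing variance. Lemma 4 supplies the uniform integrability needed for moments. ∎

### A.6 The Thresholds

Put $\Gamma_k=(U+Y_k)/n$. By (2), the maximum of these functions governs the target away from the mode.

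**Lemma 6.** *The constants $c^\star$ and $\kappa$ are positive and finite.*

*(a) If $g\ge(1+\epsilon)g^\star$, then $\max_k\Gamma_k\le-c|h|^2$ on $\Theta$ with high probability.*

*(b) If $g\le(1-\epsilon)g^\star$, then every subsequence has a further subsequence and a fixed $\theta$ for which $\max_k\Gamma_k(\theta)\ge c\log n/g$ with high probability.*

**Proof for short memory.** The argument is a weighted form of the law of Erdős & Rényi (1970).

We have $|b_\theta|\le C|\theta-\theta_0|^3\le CD(\theta)$. Taking $t$ to be a small multiple of $1/D(\theta)$ shows that $\inf_\theta\Lambda_\theta^*>0$. Since $V\not\equiv0$ and a cubic form is odd, some $b_\theta$ has a positive maximum. For that $\theta$, $\Lambda^*_\theta\le D(\theta)/\max b_\theta$. Hence $0<c^\star<\infty$.

Put $S_k(\theta)=g^{-1}\sum_{G_k}b_\theta(\omega_j)(\xi_j-1)$. By (8), moving the centre of expansion from $\theta^\star$ to $\theta_0$ changes each $d_j$ by $O_P(n^{-1/2}\log n)$. Riemann sums over a group have error $O(1/g)$. Lemmas 2(a) and 3 then give, uniformly in $k$ and $\theta$,
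$$\Gamma_k(\theta)=-D(\theta)+S_k(\theta)+O_P(1/g)+o_P(1).\tag{11}$$

(a) Fix $\theta\ne\theta_0$. There are an admissible $t$ and $\eta>0$ such that
$$t\{D(\theta)-\eta\}-\Lambda_\theta(t)>\frac1{(1+\epsilon)c^\star}.$$
For Gaussian innovations, Chernoff's bound and a union bound give $\max_kS_k(\theta)\le D(\theta)-\eta$ with high probability. Lemma 2(c) transfers this to (B4), up to $o_P(1)$.

By (8), the $S_k$ have a common bounded Lipschitz constant with high probability. Compactness and (11) give $\max_k\Gamma_k\le-c$ outside any fixed neighbourhood of $\theta_0$. Inside a small one, (8) gives $|Y_k|\le Cn|h|^3$, and (9) completes the proof.

(b) Pass to a subsequence along which $g/\log n\to c'<c^\star$. By Lemma 2(c), it suffices to bound $\max_kS_k$ from below for Gaussian innovations, after multiplying by $g/\log n$ if $c'=0$.

Suppose that $c'>0$, and choose $\theta$ with $\Lambda_\theta^*<1/c'$. The derivative $\Lambda_\theta'$ increases from zero to a limit larger than $D(\theta)$. Indeed, if $\max b_\theta>0$, the limit is infinite because $b_\theta$ is Lipschitz. Otherwise the limit is $\langle-b_\theta\rangle$, and $D(\theta)\ge\langle-b_\theta\rangle$ would force $\Lambda_\theta^*=\infty$.

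So there is an admissible $t$ with $x=\Lambda_\theta'(t)>D(\theta)$ and $tx-\Lambda_\theta(t)<1/c'$. Under exponential tilting by $e^{tgS_k}$, Chebyshev's inequality gives $S_k\to x$, uniformly in $k$. Therefore
$$\mathbb P(S_k>x-\eta)\ge\exp\big[-g\{t(x+\eta)-\Lambda_\theta(t)+o(1)\}\big]\ge n^{-1+c}$$
for small $\eta<x-D(\theta)$. There are $K=n^{1-o(1)}$ independent groups, so one of these events occurs with high probability. Now apply (11).

Suppose that $c'=0$. Choose $\theta$ and an interval on which $b_\theta\ge b_0>0$. The largest $\xi_j$ with $\omega_j$ in this interval is $\{1+o_P(1)\}\log n$. Given its position and value, every other ordinate has mean at most one. Its group thus has $gS_k\ge\{b_0-o_P(1)\}\log n$, and (11) applies again. ∎

**Proof for long memory.** The bound $D\ge c|\theta-\theta_0|^2$ and finiteness of $D$ near $\theta_0$ give $0<\kappa<\infty$. Letting $\theta\to\theta_0$ in the definition of $\kappa$ gives, for every vector $h$,
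$$(h_1)_+^2/\kappa\le h^\top Hh/2.\tag{12}$$

Write $\tau_j=\tau(\omega_j)=2\log(n/j)+O(1)$ and $E_j^\star=I_j/f_{\theta^\star}(\omega_j)$. Uniformly in $j$, $E_j^\star=\{1+o_P(1)\}E_j$. We claim that
$$\max_j\tfrac12E_j^\star\tau_j^2=\{\tfrac8{27}+o_P(1)\}\log^3n,\tag{13}$$
and that the same holds for the maximum over $j\le n^{1/3}$.

For independent exponentials and any $\eta>0$, we have $\xi_j\le(1+\eta)\log j+O_P(1)$ uniformly in $j$. Also $\max_{j\le n^{1/3}}\xi_j=\{1/3+o_P(1)\}\log n$. The function $2x(1-x)^2$ on $[0,1]$ has maximum $8/27$ at $x=1/3$. These facts prove the claim for exponentials, and Lemma 2(a) and (c) extend it.

Let $y=\log(f_\theta/f_{\theta^\star})(\omega_j)=h_1\tau_j+O(|h|)$, with linear and quadratic Taylor terms $y_1$ and $y_2$. By (3), $y-y_1=O(|h|^2)$ and $y-y_1-y_2=O(|h|^3)$, uniformly in $j$. Hence
$$\begin{aligned}d_j&=-(y-y_1-y_2)+E_j^\star(1-y_1-y_2+y_1^2/2-e^{-y})\\&=E_j^\star(1-y+y^2/2-e^{-y})+O\{|h|^3\lambda_j(1+E_j^\star)\}.\end{aligned}$$
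The factor multiplying $E_j^\star$ in the last line is at most $y_+^2/2$, and it is at least $y^2/2-y$ when $y\ge0$. By (8) and (13), uniformly in $\theta$,
$$\max_jd_j\le\{\tfrac8{27}(h_1)_+^2+o_P(1)|h|^2\}\log^3n.\tag{14}$$
For fixed $\theta$ with $\theta_1>\theta_{01}$, we also have
$$\max_{j\le n^{1/3}}d_j\ge\{\tfrac8{27}(\theta_1-\theta_{01})^2-o_P(1)\}\log^3n.\tag{15}$$

The function $q+\log p_0$ has zero gradient at $\theta^\star$ and Hessian $-nH+o_P(n)$ throughout $\Theta$. Separating the lowest frequency of each group gives
$$\Gamma_k=-\tfrac12h^\top Hh+o_P(1)|h|^2+\frac{d_k}g+\mathcal R_k,\qquad\mathcal R_k=\frac1g\sum_{j\in G_k,\ j>K}d_j.\tag{16}$$
If $g\ge\log^2n$, then Lemma 3, applied to the $\ell_j$ and their derivatives, gives three estimates, all uniform in $k$.

1. With high probability, $|\mathcal R_k|\le C|h|^3$ on a small fixed ball about $\theta_0$.
2. For each $A$, $\mathcal R_k\le\frac12h^\top Hh-D_A(\theta)+o_P(1)$ uniformly on $\Theta$.
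3. For fixed $\theta$ with $\theta_1>\theta_{01}$, the ratio $f_0/f_\theta$ is bounded and $\mathcal R_k=\frac12h^\top Hh-D(\theta)+o_P(1)$.

(a) By (14),
$$\frac{d_k}{g}\le\frac{(h_1)_+^2}{(1+\epsilon)\kappa}+o_P(1)|h|^2.$$
Near $\theta_0$, (12), (16) and the first estimate give $\Gamma_k\le-c|h|^2$. Elsewhere the second estimate gives
$$\Gamma_k\le-D_A(\theta)+\frac{(\theta_1-\theta_{01})_+^2}{(1+\epsilon)\kappa}+o_P(1).$$
As $A\to\infty$, the nonrandom part decreases to a limit that is at most $-\epsilon D(\theta)/(1+\epsilon)<0$. By compactness, a single $A$ makes it uniformly negative outside the neighbourhood.

(b) We may assume $\epsilon<1$. Choose $\theta$ with $\theta_1>\theta_{01}$ and $(\theta_1-\theta_{01})^2>(1-\epsilon/2)\kappa D(\theta)$. Since $K\ge n^{1/3}$ for large $n$, each index in (15) is the lowest frequency of its group.

If $g\ge\log^2n$, then (15), (16) and the third estimate give $\max_k\Gamma_k(\theta)\ge c\log^3n/g$ with high probability.

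If $g<\log^2n$, then for $j>K$ we have $|d_j|\le C(1+E_j)(1+\log g)^2$ with high probability. By (8), $g\max_k|\mathcal R_k|=o_P(\log^3n)$, and the same conclusion follows from (15) and (16). ∎

### A.7 Proof of Theorem 3

The function $V$ is a nonzero homogeneous polynomial of degree six, so $0<\mathcal C_a<\infty$. The integrand defining $\alpha_m$ is positive by Jensen's inequality and decays rapidly.

Put $B_1=\{|h|\le n^{-1/2}\log n\}$. By (9) and Lemma 4,
$$\pi_n(B_1^c)=O_P(e^{-c\log^2n}),\qquad\sup_{B_1}\max_k|Y_k|=o_P(1).\tag{17}$$

**Part (a).** Take the subsequence and the point $\theta$ from Lemma 6(b). Since $f_0/f_\theta\le Cn^2$ at the Fourier frequencies, (8) bounds the gradients of all the $n\Gamma_k$ by $O_P(n^4)$ on $\Theta$. The ball of radius $n^{-5}$ about $\theta$ meets the convex set $\Theta$ in volume at least $cn^{-5p}$. By (2) and (9), with high probability,
$$\int\pi_nR\ge cn^{-5p}\exp(cK\log n-m\log K).$$
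This tends to infinity because $m=o(K)$ and $K\ge n/g^\star$. By (2) and (17), $\int_{B_1}\pi_nR\le1+o_P(1)$. Thus $\bar\pi(B_1)\to0$ while $\pi_n(B_1)\to1$, which proves (a).

**Part (b).** For either correction, Lemma 6(a), (2) and (9) give, with high probability,
$$\pi_nR\le Cn^{p/2}e^{-cn|h|^2}\quad\text{on }\Theta.\tag{18}$$
So $B_1^c$ contributes less than any power of $n$ to $\int\pi_n|R-1|$. This is negligible, since $ngm^2\le n^3$.

On $B_1$, Lemma 1(a) and (17) give, uniformly,
$$2ngm^2(R-1)=\{1+o_P(1)\}\frac1K\sum_k(\sqrt{ng}\,Y_k)^2.$$
By Lemma 4 this is at most $O_P(1)|z|^6$, where $z=\sqrt n\,h$. The first claim follows from (9) and the identity
$$\Delta=\mathbb E_{\pi_n}|R-\mathbb E_{\pi_n}R|\big/\mathbb E_{\pi_n}R.\tag{19}$$

If $K\to\infty$, Lemma 5 shows that $2ngm^2(R-1)\to V(z)$ in probability for each $z$. The bound $O_P(1)|z|^6$ and the Gaussian envelope in (9) permit dominated convergence in (19), which gives the limit.

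**Part (c).** Let $B$ have radius $\delta=\lambda_1^{-1}(\log n)^{-1/4}$. By (9) and Lemma 4, the conditions of Theorem 1 hold with high probability. Since $R\ge1$, (19) gives $\Delta_{\rm P}\le2\int\pi_n(R-1)$. Using (5) on $B$ and (18) outside it,
$$\Delta_{\rm P}\le2(A'\rho_{m+1}^2m/n)^{(m+1)/2}+Cn^{p/2}e^{-cn\delta^2}.$$
Lemma 4 bounds the first term as required. For $m\le K$ and $g\ge g^\star$,
$$\frac{m+1}2\log\frac{ng}m\le K\log\frac{ng}K=\frac{2n\log g}g=o(n\delta^2).$$
The second term is therefore at most $\{m/(ng)\}^{(m+1)/2}$ for large $n$. This proves the first claim.

Now let $m$ be fixed and $K\to\infty$. Define
$$\Psi(y)=\frac1{m!}\int_{-\min_iy_i}^0\prod_{i=1}^m(t+y_i)\,dt.$$
This function is continuous and positively homogeneous of degree $m+1$. By Fubini's theorem, its expectation at independent standard normals is $\alpha_m$.

On $B_1$, the factor $e^{-t}$ in (4) is $1+o_P(1)$. Lemmas 4 and 5 thus give
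$$(ng)^{(m+1)/2}(R-1)\to\alpha_mV(z)^{(m+1)/2}$$
for each $z$, with the uniform bound $O_P(1)|z|^{3(m+1)}$. Dominated convergence in (19), as in part (b), gives the limit.

**Part (d).** With $\delta=(\log n)^{-5}$, Lemma 4 gives $\delta\max_k\beta_k=o_P(1)$ and $\rho_{m+1}^2=O_P(1/g)$. By (9), $\pi_n(B^c)=O_P(e^{-cn\delta^2})$, which is smaller than every power of $n$. The claim follows from Theorem 1. ∎
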